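\documentclass[prb,preprint,floatfix]{revtex4-1}
\usepackage{amssymb,amsmath,bm}
\newcommand{\TT}{\mathsf T}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pl}{\mathrm{pl}}

\begin{document}

\title{Exact Rounding Exponents and Kasteleyn Surface for the Polarization Plateaus of Ice I$_h$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an infinitely strong electric field along $[001]$ or $[010]$, the ice-rule model of
hexagonal ice splits into independent planar dimer models and shows polarization plateaus.
We treat the three-dimensional model at finite field, where strings of reversed dipoles
couple the planes. For both axes, and for every tilt that leaves the planes disordered,
we prove that the polarization falls short of its plateau value by an amount of exact order
$w^{4/3}$, where $w$ is the weight of a string per plane. The proof also covers spin ice in a
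$[111]$ field and establishes the law $\exp(-32h/9)$ predicted there by renormalization.
Ice I$_h$ has a further regime in which ordered and disordered planes alternate,
and there the exponent is $8/3$. Finally, we determine the boundary of the fully ordered phase
in closed form for fields of any direction and strength.
\end{abstract}
\maketitle

\section{Introduction}

Each oxygen atom in ice has two near and two distant protons.\cite{bernal}
This rule leaves exponentially many proton configurations,\cite{pauling}
and an electric field selects among them in a way that depends strongly on its direction.
Gohlke, Moessner, and Pollmann\cite{gmp} found that hexagonal ice I$_h$ has polarization
plateaus for fields along $[001]$ and $[010]$. Once the dipoles with the largest projection
on the field are regarded as pinned, the rest form independent dimer models on honeycomb or
square lattices. A tilt of the field orders these layers in a Kasteleyn
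transition.\cite{kasteleyn}

Complete pinning requires an infinite field. At finite field, strings of reversed dipoles
cross the layers, and the Kasteleyn matrix no longer solves the model.
In Ref.~\onlinecite{gmp} this regime is simulated and described qualitatively.
The closest analytical work concerns the $[111]$ plateau of spin ice.
Moessner and Sondhi\cite{ms} used a free-energy argument, and Isakov, Raman, Moessner, and
Sondhi\cite{irms} a renormalization group calculation, to predict a string density
$\exp(-32h/9)$, where $h$ is the ratio of field to temperature.
Mean-field theory gives $\exp(-8h/3)$ instead, and the simulations of
Ref.~\onlinecite{irms} show each law in a different range of fields.
We know of no proof of the prediction. The Kasteleyn temperature of spin ice has been
obtained from the free energy of a single string, for a $[100]$ field by
Jaubert \emph{et al.}\cite{jaubert} and for general directions by Potts and Benton.\cite{potts}

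Here we remove the assumption of pinning. Let $P_\parallel$ be the polarization along the axis,
$P_\pl$ its plateau value, and $h_0$ the axial field divided by the temperature.
We prove that, at fixed tilt and large $h_0$,
\begin{equation}
1-\frac{P_\parallel}{P_\pl}\asymp
\begin{cases}
e^{-32h_0/9} & [001],\ \text{all layers disordered},\\
e^{-64h_0/9} & [001],\ \text{every second layer ordered},\\
e^{-8\sqrt2\,h_0/3} & [010],\ \text{layers disordered}.
\end{cases}
\label{eq:main}
\end{equation}
The sign $\asymp$ means that the ratio of the two sides lies between positive constants.
The first line also holds for spin ice. It proves the prediction of
Refs.~\onlinecite{ms,irms}, excludes logarithmic corrections in the string weight,
and extends it to tilted fields.
We further prove a closed formula for the Kasteleyn surface of ice I$_h$,
of which the two transition conditions in Ref.~\onlinecite{gmp} are limits.

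The main step is a pair of bounds on the three-dimensional free energy that involve only
single layers. They use negative dependence\cite{bbl} and the capacity method of
Gurvits\cite{gurvits} in the form developed by Anari and Oveis Gharan\cite{ao}
and by Straszak and Vishnoi.\cite{sv}
Its use for counting orientations is surveyed in Ref.~\onlinecite{cs}.
As input we need the response of a disordered layer to defects.
Its exponent is the one expected from the $r^{-1/2}$ decay of monomer
correlations\cite{fs,dubedat} and from Gaunt's series.\cite{gaunt}
We need it with two-sided bounds and for anisotropic weights, and we derive it in that form.

Section~\ref{s:model} describes the model and its layers, and Sec.~\ref{s:stack} gives the
two bounds. The results on the plateaus and on the Kasteleyn transition are stated and proved
in Sec.~\ref{s:pol}. Section~\ref{s:dimer} supplies the estimate for a disordered layer.

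\section{Model}\label{s:model}

The oxygen network is ideally tetrahedral with unit bond length. Each bond carries an arrow,
its dipole, and two arrows enter and two leave each oxygen. A configuration with total dipole
$\bm P$ has weight $e^{\bm h\cdot\bm P}$, where $\bm h=\bm E/T$.
As in Ref.~\onlinecite{gmp}, $z$ is the $c$ axis $[001]$, $y$ is the direction $[010]$ of the
basal projection of a bond, and $x$ is $[100]$.
We write $\bm h=\bm h_0+\bm h_\perp$, with $\bm h_0$ along the chosen axis.

For either axis, the crystal is a stack of three-coordinated layers, and each oxygen has one
\emph{axial} bond to another layer. We call it an \emph{entry} if this bond leads to the
previous layer and an \emph{exit} otherwise. The entries and exits of a layer form sets $X$ and
$Y$ of equal size. Let $S\subset X$ and $S'\subset Y$ mark the axial arrows that point
backwards. Within the layer, the ice rule says that an entry receives one arrow, or two if it
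lies in $S$, and that an exit emits one arrow, or two if it lies in $S'$.
Counting arrows gives $|S|=|S'|$. This is the number of strings.
A bond of the layer is \emph{occupied} if it points from an exit to an entry.

By the ice rule, $\bm P$ does not change if the oxygens are displaced periodically and the
dipoles are replaced by the new bond vectors. We use this to flatten the layers.

\emph{Axis $[001]$.} The layers are honeycomb lattices a distance $4/3$ apart.
A backward axial arrow has weight $w=e^{-8h_0/3}$. Occupied bonds have weights
$a,b,c=e^{-2\bm h\cdot\bm\delta_i}$, where the three vectors $\bm\delta_i$ from an entry to
its neighbors have length $2\sqrt2/3$ and sum to zero. In ice I$_h$ they change sign from one
layer to the next, so the weights alternate between $(a,b,c)$ and $(1/a,1/b,1/c)$.
In cubic ice, or equivalently spin ice with strict ice rule, all $[111]$ layers have the same weights.

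\emph{Axis $[010]$.} The bonds parallel to the $c$ axis lie within the layers and join two
entries or two exits. As in Ref.~\onlinecite{gmp}, we contract each of them to one \emph{site}.
The sites form a square lattice with bond vectors $\bm\delta_i=(\pm\sqrt{2/3},0,\pm4/3)$ and
weights $a,b,c,d=e^{-2\bm h\cdot\bm\delta_i}$. The axial bonds become $(0,\sqrt2,\pm4/3)$,
so backward arrows have weights $we^{\pm8h_z/3}$ with $w=e^{-2\sqrt2h_0}$.
We call an oxygen even or odd according to its basal sheet. Each site contains one oxygen of
each parity, and all uncontracted bonds join equal parities.

In both cases the number of occupied bonds at a site is one plus the number of its backward
axial arrows. Moreover $P_\parallel/P_\pl=1-2\rho$, where $\rho$ is the mean fraction of
backward axial arrows. Let $W_\ell(S,S')$ be the total weight of the states of layer $\ell$
with given $S,S'$. If all axial weights equal $w$, the partition function is, up to a prefactor,
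\begin{equation}
\mathcal Z=\sum_{S_1,\dots,S_\Lambda}\ \prod_{\ell=1}^{\Lambda}w^{|S_\ell|}\,W_\ell(S_\ell,S_{\ell+1}),
\qquad S_{\Lambda+1}=S_1 .
\label{eq:Z}
\end{equation}
There is an even number $\Lambda$ of layers, each a torus of $R\times R$ cells, and
$W_\ell$ depends only on $\ell$ modulo 2. We put $F=\lim(R^2\Lambda)^{-1}\log\mathcal Z$ for
$R,\Lambda\to\infty$. Limits may be taken along any subsequence on which the convex functions
involved converge, and the results hold for each such choice.

At $w=0$ the occupied bonds are dimers. Their logarithmic partition function per cell
tends to\cite{kasteleyn,kos}
\begin{equation}
f=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,\log\max\{A(\theta),B(\theta)\},\qquad
A=|a+be^{i\theta}|,\quad B=|c-de^{i\theta}|,
\label{eq:f}
\end{equation}
where $a,d$ label opposite bonds and $d=0$ for the honeycomb lattice. A layer is \emph{liquid}
if each weight is less than the sum of the others. Then $f$ exceeds the logarithm of the
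largest weight. Otherwise the two are equal and the layer is \emph{frozen}.
It is \emph{strictly} frozen if one weight is greater than the sum of the others.
The plateau value of $F$ is $F_\pl=(f_0+f_1)/2$.

Below, $C$ and $\delta$ are positive constants that may depend on the tilt and may change
from line to line.

\section{Single-Layer Bounds for the Stack}\label{s:stack}

An isolated layer with fugacity $z$ per string has the partition function
\begin{equation}
Q_\ell(z)=\sum_{S,S'}W_\ell(S,S')z^{|S|},\qquad
g_\ell(z)=\lim R^{-2}\log Q_\ell(z)-f_\ell .
\end{equation}
For $[010]$, let $Q^\circ_\ell$ and $g^\circ_\ell$ be the same quantities with $S,S'$
restricted to even oxygens. For honeycomb layers put $Q^\circ=Q$. In either case $Q^\circ$
allows one entry and one exit per cell. We have $0\le g^\circ\le g$, and both functions are
increasing and convex in $\log z$. A dot denotes the right derivative with respect to $\log z$.

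\medskip\noindent\textbf{Proposition 1.}
\emph{If $w^2\dot g_0(z_0)\dot g_1(z_1)<z_0z_1$, then}
\begin{equation}
F-F_\pl\le\tfrac12\,[g_0(z_0)+g_1(z_1)].
\label{eq:upper}
\end{equation}
\emph{For every $0<\alpha<1$,}
\begin{equation}
F-F_\pl\ge\alpha\log\frac{\alpha w}{e}
+\frac12\sum_{\ell=0,1}\ \inf_{z>0}\,[g^\circ_\ell(z)-\alpha\log z].
\label{eq:lower}
\end{equation}

The proof uses \emph{stable} polynomials, which have no zero with all variables in the open
upper half plane. We need three standard facts.\cite{bbl,wagner,garding}
\begin{enumerate}
\item[(S1)] The following operations give a stable polynomial or zero: taking products,
differentiating, identifying variables, fixing a variable at a real value, rescaling it by a
positive factor, and the inversion $I_kp(\xi)=\xi^kp(-1/\xi)$ for $k\ge\deg_\xi p$.
A real stable polynomial $p_{00}+p_{10}x+p_{01}\zeta+p_{11}x\zeta$ has $p_{00}p_{11}\le p_{10}p_{01}$.
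\item[(S2)] If a random set $\mathbf S$ has a stable generating polynomial, then
$\Pr(S\subset\mathbf S)\le\prod_{u\in S}\Pr(u\in\mathbf S)$.
\item[(S3)] A stable polynomial with nonnegative coefficients is log-concave on the positive orthant.
\end{enumerate}

\emph{Stability of a layer.} Give each oxygen a variable $\xi_u$. For every bond $uv$ of the
layer, form the linear combination of $\xi_u$ and $\xi_v$ whose coefficients are the weights
of the arrows towards $u$ and towards $v$. The product of these factors is stable and counts
arrow configurations by their indegrees. In each variable it is a cubic $p=\sum p_k\xi^k$, and
$I_1\partial I_2\partial p=-2(p_1+p_2\xi)$. Keeping only indegrees one and two therefore
preserves stability. Hence
\begin{equation}
\widehat Q(x,\zeta)=\sum_{S,S'}W(S,S')\prod_{u\in S}x_u\prod_{v\in Y\setminus S'}\zeta_v
\end{equation}
is stable. So is its restricted version $\widehat Q^\circ$, which is obtained by setting the odd
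$x_u$ to zero and differentiating in the odd $\zeta_v$.

\emph{Upper bound.} Let $\mathbf S$ be the random set $S$ in the ensemble $Q_\ell(z_\ell)$,
and let $r_\ell=\langle|\mathbf S|\rangle/R^2$. Translation invariance gives
$\Pr(u\in\mathbf S)\le r_\ell$, and convexity gives $\limsup r_\ell\le\dot g_\ell(z_\ell)$. By (S2),
\begin{equation}
\sum_{S'}W_\ell(S,S')=\frac{Q_\ell(z_\ell)\Pr(\mathbf S=S)}{z_\ell^{|S|}}
\le Q_\ell(z_\ell)\Big(\frac{r_\ell}{z_\ell}\Big)^{|S|}.
\end{equation}
Drop the condition $S_{\Lambda+1}=S_1$ in Eq.~(\ref{eq:Z}) and sum over
$S_{\Lambda+1},\dots,S_2$ in turn. All these sets have the same size, and
$w^2r_0r_1\le z_0z_1$ for large $R$. Thus
$\mathcal Z\le2^{|X|}[Q_0(z_0)Q_1(z_1)]^{\Lambda/2}$, which gives Eq.~(\ref{eq:upper}).

\emph{Lower bound.} A stable $p=p_{00}+p_{10}x+p_{01}\zeta+p_{11}x\zeta$ with nonnegative
coefficients satisfies the capacity inequality\cite{ao,sv}
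\begin{equation}
p_{10}+p_{01}\ge\alpha^\alpha(1-\alpha)^{1-\alpha}\inf_{x,\zeta>0}\frac{p(x,\zeta)}{x^\alpha\zeta^{1-\alpha}} .
\label{eq:cap}
\end{equation}
Indeed, for $p_{11}>0$ we have $p\le(p_{01}+p_{11}x)(p_{10}+p_{11}\zeta)/p_{11}$.
Minimizing over $x$ and $\zeta$ separately bounds the right side of Eq.~(\ref{eq:cap}) by
$(p_{10}/\alpha)^\alpha(p_{01}/(1-\alpha))^{1-\alpha}\le p_{10}+p_{01}$.
For $p_{11}=0$, take $x=\zeta\to\infty$.

In the product $\prod_\ell\widehat Q^\circ_\ell(wx,\zeta)$, each allowed axial bond has one
variable $x$ and one variable $\zeta$. Its two layers agree on its arrow exactly in the terms
$p_{10}$ and $p_{01}$. The sum $p_{10}+p_{01}=\partial_tp(t,t)|_{t=0}$ is again stable, or zero,
in the remaining variables. We can therefore apply Eq.~(\ref{eq:cap}) to one bond after another.
With $y=1/\zeta$ and $(1-\alpha)^{1-\alpha}\ge e^{-\alpha}$, this gives
\begin{equation}
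\mathcal Z\ge\Big(\frac{\alpha w}{e}\Big)^{\alpha R^2\Lambda}
\prod_\ell\ \inf_{x,y>0}\frac{\sum^\circ W_\ell(S,S')\prod_Sx_u\prod_{S'}y_v}{\prod x_u^\alpha\prod y_v^\alpha},
\end{equation}
where only the allowed oxygens occur. The logarithm of each ratio is convex in
$(\log x,\log y)$ and translation invariant. So $x$ and $y$ may be taken constant, and the
ratio becomes $Q^\circ_\ell(z)/z^{\alpha R^2}$ with $z=xy$.

It remains to exchange infimum and limit. Let $M_0$ be the dimer covering formed by one
translation class of bonds, chosen between even oxygens for $[010]$. Any subset of $M_0$ can be
added to the covering formed by another class, so $Q^\circ(z)\ge[\delta(1+z)]^{R^2}$.
The minimizers in $\log z$ therefore stay bounded as $R\to\infty$,
and Eq.~(\ref{eq:lower}) follows. \hfill$\square$

\section{Polarization Plateaus at Finite Field}\label{s:pol}

\subsection{Response of liquid and frozen layers}

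Section~\ref{s:dimer} shows that every liquid layer obeys
\begin{equation}
g(z)\asymp g^\circ(z)\asymp z^{4/7}\qquad(z\to0).
\label{eq:liquid}
\end{equation}

Consider now a frozen honeycomb layer, $a\ge b+c$, and direct its bonds as in the covering by
$a$ dimers. Reversing a directed path from an entry to an exit inserts one string.
The total relative weight of the paths from a given entry is
\begin{equation}
G=\sum_{k\ge0}(b+c)\Big(\frac{b+c}{a}\Big)^k,\qquad \frac1G=\frac1{b+c}-\frac1a .
\end{equation}
In any state, the reversed bonds decompose into $|S|$ such paths and some directed cycles,
with no bond in common. A cycle winds around the torus and contains at least $R$ bonds of
type $a$. For $a>b+c$ the total weight of all cycles thus tends to zero, and
$Q(z)\le a^{R^2}\exp[R^2Gz+o(1)]$. For a lower bound, divide the layer into $L\times L$ boxes
and reverse at most one path inside each. Together these give
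\begin{equation}
L^{-2}\log\big(1+L^2G^{(L)}z\big)\le g(z)\le Gz .
\label{eq:frozen}
\end{equation}
Here $L^2G^{(L)}$ is the weight of the paths inside a box, and $G^{(L)}\to G$, also when
$G=\infty$. For a strictly frozen layer it follows that $g(z)/z\to G$ as $z\to0$,
and by convexity that $\dot g(z)/z\to G$.

\subsection{Approach to the plateaus for $\bm E\parallel[001]$ and $\bm E\parallel[010]$}

\noindent\textbf{Theorem 1.}
\emph{Fix $\bm h_\perp$. For all sufficiently large $h_0$,}
\begin{equation}
F-F_\pl\ \asymp\ 1-P_\parallel/P_\pl\ \asymp\ w^{\gamma}.
\label{eq:thm1}
\end{equation}
\emph{If all layers are liquid, then $\gamma=4/3$. This holds for both axes of ice I$_h$ and for
the $[111]$ axis of cubic ice or spin ice. If liquid and strictly frozen $[001]$ layers
alternate, then $\gamma=8/3$.}

\medskip\emph{Proof.} For $[010]$ the axial weights lie between $w/C$ and $Cw$, and $\mathcal Z$
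increases with each of them. For the bounds on $F$ we may therefore take them equal.
By Eqs.~(\ref{eq:liquid}) and (\ref{eq:frozen}),
$g_\ell\asymp g^\circ_\ell\asymp z^{1/\nu_\ell}$, with $\nu_\ell=7/4$ for a liquid layer and
$\nu_\ell=1$ for a strictly frozen one. Chords of these convex functions over $[z,ez]$ and
$[\delta z,z]$, with $\delta$ small, show that also
$\dot g_\ell\asymp\dot g^\circ_\ell\asymp z^{1/\nu_\ell}$.
Put $\nu=(\nu_0+\nu_1)/2$ and $\gamma=1/(\nu-1)$, which is $4/3$ or $8/3$.

For the upper bound take $z_\ell=\alpha^{\nu_\ell}$. The hypothesis of Eq.~(\ref{eq:upper})
holds if $Cw\alpha^{1-\nu}<1$, and hence for $\alpha$ a large multiple of $w^\gamma$.
Then $F-F_\pl\le C\alpha$.

For the lower bound take $z_\ell=(C\alpha)^{\nu_\ell}$, with $C$ so large that
$\dot g^\circ_\ell(z_\ell)\ge\alpha$. The function $g^\circ_\ell(z)-\alpha\log z$ is nondecreasing
for $z\ge z_\ell$, and it is at least $-\alpha\log z_\ell$ for $z\le z_\ell$.
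Equation~(\ref{eq:lower}) gives $F-F_\pl\ge\alpha\log(\delta w\alpha^{1-\nu})$.
This is at least $\alpha$ if $\alpha$ is a small multiple of $w^\gamma$.

Finally, $F$ is convex in $\log w$, so its one-sided derivatives are also of order $w^\gamma$.
Every limit of the mean number of strings per cell lies between them.
That number is $\rho$ for honeycomb layers and $2\rho$ for $[010]$. \hfill$\square$

\medskip
Inserting the values of $w$ gives Eq.~(\ref{eq:main}).
The second regime arises from the hexagonal stacking and has no counterpart in spin ice.
For example, tilt a $[001]$ field towards $[010]$. The weights alternate between
$(\lambda^2,\lambda^{-1},\lambda^{-1})$ and $(\lambda^{-2},\lambda,\lambda)$, with
$\lambda=e^{2\sqrt2|h_y|/3}$. The second kind of layer is always liquid, and the first is
strictly frozen for $\lambda^3>2$. The exponent therefore doubles when $|h_y|$ passes
$\log2/(2\sqrt2)$. For the tilt along $[100]$ used in Ref.~\onlinecite{gmp},
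all layers freeze together and this regime is absent.

\subsection{Kasteleyn transition for an arbitrary field}

Proposition 1 does not require a strong field, so the $[001]$ layers can be used for any $\bm h$.
By mirror symmetry we take $h_z\ge0$, so that $w=e^{-8h_z/3}\le1$.
Order the weights of layer 0 as $a\ge b\ge c$. With $k$ strings, a layer has $R^2+k$ occupied
bonds. The weight of a state is then at most $a^{R^2}b^k$ in layer 0 and at most
$c^{-R^2}b^{-k}$ in layer 1. Hence the ground state contributes
$F_{\rm gs}=\frac12\log(a/c)$. We call the crystal frozen if $F=F_{\rm gs}$.
Otherwise its entropy density is positive.

\medskip\noindent\textbf{Theorem 2.}
\emph{Ice I$_h$ is frozen if and only if $a>b+c$ and}
\begin{equation}
\Big(\frac1{b+c}-\frac1a\Big)\Big(\frac{ab}{a+b}-c\Big)\ \ge\ e^{-16|h_z|/3}.
\label{eq:surface}
\end{equation}

\emph{Proof.} If a layer is liquid, then $F\ge F_\pl>F_{\rm gs}$. The corresponding bracket is
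negative, and the stated condition fails. If both layers are frozen, then $F_\pl=F_{\rm gs}$
and the brackets are $1/G_0$ and $1/G_1$.
For $w^2G_0G_1<1$, Eq.~(\ref{eq:upper}) applies to all small $z_0,z_1$, and letting them tend
to zero gives $F=F_\pl$. Continuity in $w$ extends this to $w^2G_0G_1=1$.
For $w^2G_0G_1>1$, choose $L$ with $w^2G_0^{(L)}G_1^{(L)}>1$. By Eq.~(\ref{eq:frozen}), the infimum
in Eq.~(\ref{eq:lower}) is at least $\alpha\log(eG_\ell^{(L)}/\alpha)-O(\alpha^2)$. Therefore
\begin{equation}
F-F_\pl\ge\tfrac12\alpha\log\big(w^2G_0^{(L)}G_1^{(L)}\big)-O(\alpha^2)>0
\end{equation}
for small $\alpha$. \hfill$\square$

\medskip
Put $\phi=2\sqrt{2/3}\,|h_x|$ and $\psi=8|h_z|/3$. For $h_y=0$ we have $b=1$ and $a=1/c=e^\phi$,
and the transition lies at
\begin{equation}
a^2-a-1=a(a+1)\,e^{-\psi}.
\end{equation}
As $h_z\to\infty$, $a$ tends to the golden ratio found in Ref.~\onlinecite{gmp}.
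As $h_y\to\infty$, the boundary in Eq.~(\ref{eq:surface}) becomes $\tanh\phi=e^{-2\psi}$.
This is equivalent to $\sinh(\phi+\psi)=\cosh(\phi-\psi)$, the square-lattice condition of
that work.

\section{Transfer-Matrix Approach: Defects in a Liquid Layer}\label{s:dimer}

It remains to prove Eq.~(\ref{eq:liquid}). We estimate the weight of two monomers on a torus,
pass to a finite density of monomers, and then return to the ice layer.

\subsection{Transfer matrix}

Join the black vertex $(j,t)$ to the white vertices $(j,t)$, $(j+1,t)$, $(j,t-1)$, $(j+1,t-1)$
with liquid weights $a,b,c,d$. Take $j$ modulo $L$ and $t$ modulo $M=KL$, where $L$ is a large
power of two and $K\ge1$ is a fixed integer. On $[0,\pi]$ the function $A$ decreases strictly,
$B$ is nondecreasing, and they cross at some $0<\theta_F<\pi$. We rescale all weights so that
$A(\theta_F)=B(\theta_F)=1$. Then $f=f_A+f_B$, the sum of the averages of $\log_+A$ and $\log_+B$.
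The estimates below are uniform for weights in a compact part of the liquid region.

We use fermionic transfer matrices, as introduced for dimers by Lieb.\cite{lieb}
The particles of a row are its vertices covered by $a$ or $b$ dimers. Let $V$ count the ways of
matching the particles of a black row to those of the next white row by $a,b$ dimers.
Let $V'$ count the matchings of the holes of that white row to those of the next black row by
$c,d$ dimers. On $N$ particles, $V$ is the $N$th exterior power of $a+b\tau$, where $\tau$ is
the shift with $\tau^L=(-1)^{N-1}$. Its eigenvectors are the Slater determinants $|k\rangle$,
where $k$ is a set of $N$ momenta with $e^{i\theta L}=(-1)^{N-1}$.
By Jacobi's formula for complementary minors, $|k\rangle$ is also, up to a phase, the Slater
determinant of holes with momenta $\pi-\theta$, $\theta\notin k$.
So $V$ and $V'$ are commuting normal matrices, with eigenvalues of modulus
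$\prod_{\theta\in k}A(\theta)$ and $\prod_{\theta\notin k}B(\theta)$.

From now on $V$ and $V'$ are divided by $e^{Lf_A}$ and $e^{Lf_B}$, and $\TT=VV'$.
The Fourier coefficients of $\log_+A$ and $\log_+B$ are $O(n^{-2})$, so their sums over the $L$
momenta equal $Lf_A$ and $Lf_B$ up to $O(1/L)$. Hence $\|V\|,\|V'\|\le e^{C/L}$, and the
eigenvalues of $\TT$ obey
\begin{equation}
|\lambda_k|=\exp\Big[O(1/L)-\sum|\epsilon(\theta)|\Big],\qquad \epsilon=\log(B/A).
\label{eq:spec}
\end{equation}
The sum runs over the occupied momenta with $|\theta|>\theta_F$ and the empty ones with
$|\theta|<\theta_F$. The function $\epsilon$ increases with $|\theta|$ and has a positive
derivative at $\theta_F$. Thus $|\epsilon|\ge\delta\,\big||\theta|-\theta_F\big|$, and
\begin{equation}
\Tr|\TT|^{L/8}\le C .
\label{eq:trace}
\end{equation}

Let $Z$ be the dimer partition function of the torus. Let $Z(u,v)$ be the same with the black
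vertex $u=(j,0)$ and the white vertex $v=(j',t)$ removed. If $\sigma_j$ creates a particle at $j$
without a sign, then
\begin{equation}
Z=e^{LMf}\Tr\TT^M,\qquad
Z(u,v)=e^{LMf}\Tr\big[\sigma_jV\TT^t\sigma_{j'}^\dagger V'\TT^{M-1-t}\big].
\label{eq:Zuv}
\end{equation}

\subsection{Matrix elements of a monomer}

Label momenta by $\theta=\pi m/L$ with $-L<m\le L$. Choose $N$, of either parity, with
$|N-L\theta_F/\pi|\le2$. The dominant states with $N$ and $N+1$ particles are
$k_0=\{-N+1,-N+3,\dots,N-1\}$ and $q_0=\{-N,-N+2,\dots,N\}$.
Put $n_m=1+\big||m|-N\big|$ and $\Gamma(q,k)=|\langle q|\sigma_j|k\rangle|$, which does not depend on $j$.

\medskip\noindent\textbf{Lemma 1.}
\emph{Let $|q|=|k|+1$ and $|k|\equiv N$ modulo 2, and let $\mathcal E$ be the set of labels at
which $(q,k)$ differs from $(q_0,k_0)$. Then}
\begin{equation}
\Gamma(q_0,k_0)\asymp L^{-1/4},\qquad
\Gamma(q,k)^2\le\Gamma(q_0,k_0)^2\prod_{m\in\mathcal E}Cn_m .
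\label{eq:form}
\end{equation}

\emph{Proof.} As for impenetrable bosons (see, e.g., Ref.~\onlinecite{shashi}), the matrix
element is a Cauchy determinant. Take $j=0$ and write $\xi=e^{i\theta}$ for $\theta\in q$ and
$\eta=e^{i\theta}$ for $\theta\in k$. The matrix of one-particle overlaps has entries
$(2/L)\xi/(\xi-\eta)$ and one further column $L^{-1/2}\xi/(\xi-0)$. Therefore
\begin{equation}
\Gamma(q,k)=L^{-1/2}\prod_{m<m'}D_{m'-m}^{\,s_ms_{m'}},\qquad D_r=L\sin\frac{\pi r}{2L},
\label{eq:cauchy}
\end{equation}
with $s_m=1$ on $q$, $s_m=-1$ on $k$, and $s_m=0$ elsewhere.

Let $\Pi_n=\prod_{r=1}^nD_r^{(-1)^r}$. Only $n\le(2-\delta)L$ will occur. In this range
$D_r=(\pi r/2)e^{\chi(r/L)}$, with $\chi$ smooth and $\chi(0)=0$, and so
$\sum_{r\le2i}(-1)^r\chi(r/L)=\frac12\chi(2i/L)+O(1/L)$. Wallis' product then gives
\begin{equation}
\Pi_{2i-1}\Pi_{2i}=\frac{\Pi_{2i}^2}{D_{2i}}=\exp\Big[\frac1{4i}+O(i^{-2})+O(L^{-1})\Big],
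\qquad \Pi_n\asymp(1+n)^{(-1)^n/2}.
\end{equation}
The dominant states have $s^0_m=(-1)^{N-m}$ for $|m|\le N$. Hence
$\Gamma(q_0,k_0)=L^{-1/2}\prod_{n=1}^{2N}\Pi_n\asymp L^{-1/4}$.

In general write $s=s^0+e$, where $e_m=\pm1$ on $\mathcal E$ and $\sum e_m=0$. Then
\begin{equation}
\frac{\Gamma(q,k)}{\Gamma(q_0,k_0)}=\prod_{m\in\mathcal E}\Phi_m^{e_m}\prod_{m<m'}D_{m'-m}^{\,e_me_{m'}},
\qquad\Phi_m=\prod_{m'\ne m}D_{|m-m'|}^{\,s^0_{m'}} .
\label{eq:ratio}
\end{equation}
The factor $\Phi_m$ is even in $m$. It equals $(\Pi_{N-m}\Pi_{N+m})^{(-1)^{N-m}}$ for
$0\le m\le N$ and $(\Pi_{m+N}/\Pi_{m-N-1})^{(-1)^{N-m}}$ for $N<m\le L$.
In both cases $\Phi_m\asymp(Ln_m)^{1/2}$, and the powers of $L$ cancel because $\sum e_m=0$.
The product over pairs in Eq.~(\ref{eq:ratio}) is the modulus of a Cauchy determinant with
entries $\pm1/D_{|m-m'|}$, whose rows have $e_m=1$ and whose columns have $e_{m'}=-1$.
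Since $D_r\ge\min(r,2L-r)$, each row has norm below 2. Hadamard's inequality completes the
proof. \hfill$\square$

\subsection{Two monomers on a torus}

We use an inequality for two-sheeted covers $\widetilde{\mathcal G}$ of a weighted bipartite
graph $\mathcal G$. Let $\Xi(x)$ be the partition function of dimers together with monomers of
weight $x$. Csikv\'ari\cite{csikvari} proved, and Lelarge\cite{lelarge} extended to weights,
\begin{equation}
\Xi_{\widetilde{\mathcal G}}(x)\le\Xi_{\mathcal G}(x)^2 .
\label{eq:lift}
\end{equation}
Csikv\'ari's projection argument also gives the following variant. If $U$ is a set of $2n$
vertices and $\widetilde U$ contains one lift of each, then
\begin{equation}
Z(\widetilde{\mathcal G}-\widetilde U)\le2^{-n}\sum_{U_1\sqcup U_2=U}Z(\mathcal G-U_1)\,Z(\mathcal G-U_2).
\label{eq:lift2}
\end{equation}
To see this, project a covering counted on the left to $\mathcal G$. The image consists of
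doubled bonds, even cycles, and $n$ paths ending in $U$. Each cycle has at most two lifts, and
each path or doubled bond at most one. In the sum on the right, each cycle and each path can be
shared between the two coverings in exactly two ways.

\medskip\noindent\textbf{Lemma 2.}
\emph{Put $r=\min(t,M-1-t)$. With constants depending on $K$,}
\begin{equation}
Z\le Ce^{LMf},\qquad Z(u,v)\le CL(1+r)^{-3/2}e^{LMf}.
\label{eq:two-up}
\end{equation}
\emph{If $K$ is large enough, then also}
\begin{equation}
Z(u,v)\ge\delta L^{-1/2}e^{LMf}\qquad\text{for } r\ge M/4 .
\label{eq:two-low}
\end{equation}

\emph{Proof.} The bound on $Z$ follows from Eq.~(\ref{eq:trace}).
Let $\mathsf B=\TT^s\sigma_0\TT^s$ and $\kappa_L(s)=\|\mathsf B\|$. Since $\TT$ is normal, the
norm is the same with $\sigma^\dagger$ in place of $\sigma$. For $s=L$, we bound it by the
Hilbert--Schmidt norm, using Eqs.~(\ref{eq:spec}) and (\ref{eq:form}) for each parity:
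\begin{equation}
\kappa_L(L)^2\le CL^{-1/2}\prod_m\big(1+Cn_me^{-\delta n_m}\big)\le CL^{-1/2}.
\label{eq:HS}
\end{equation}

Next we compare different widths. The matrix $\mathsf B$ counts coverings of a strip with one
vertex removed. Arrange $n$ such strips and $n$ mirror images alternately in a ring, and join
facing boundary vertices by bonds of weight one. This graph is bipartite, and its normalized
partition function is $\Tr(\mathsf B\mathsf B^\dagger)^n\ge\|\mathsf B\|^{2n}$.
Before vertices are removed, the graph of width $2L$ covers the graph of width $L$, so
Eq.~(\ref{eq:lift2}) applies. Each normalized $Z(\mathcal G-U_i)$ is the trace of a product of $2n$ strip
matrices and is at most $2^L\kappa_L(s)^{|U_i|}\|\TT\|^{2s(2n-|U_i|)}$. Hence
\begin{equation}
\kappa_{2L}(s)^{2n}\le2^n4^L\kappa_L(s)^{2n}\|\TT\|^{4sn}.
\end{equation}
Letting $n\to\infty$ gives $\kappa_{2L}(s)\le\sqrt2\,e^{Cs/L}\kappa_L(s)$.
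Starting from Eq.~(\ref{eq:HS}) at width $s$, we obtain
\begin{equation}
\kappa_L(s)^2\le CLs^{-3/2}
\end{equation}
for all large powers of two $s\le L$.

For large $r$, let $s$ be the largest power of two not exceeding $\min(r/4,L)$.
In Eq.~(\ref{eq:Zuv}), attach a factor $\TT^s$ to both sides of each monomer operator.
At least $L/8$ consecutive factors $\TT$ remain, so the trace is at most $C\kappa_L(s)^2$ by
Eq.~(\ref{eq:trace}). For bounded $r$ it suffices to use $\|\sigma_j\|=1$.
This proves Eq.~(\ref{eq:two-up}).

For Eq.~(\ref{eq:two-low}), note that all matrices in Eq.~(\ref{eq:Zuv}) have nonnegative entries.
We may thus keep only the sector with $N$ and $N+1$ particles.
Up to phases, the wave functions of $k_0$ and $q_0$ are positive products of sines, so they are
Perron vectors of both $V$ and $V'$. Their term in the trace is positive and equals
$\Gamma(q_0,k_0)^2e^{O(K)}$. In any other state $k$ of the sector, labels with $|m|\le N-1$ are
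replaced by equally many with $|m|\ge N+1$. Measuring $\epsilon$ from its value at $\pi N/L$
shows that each changed label contributes a factor at most $e^{-\delta n_m/L}$ to
$|\lambda_k/\lambda_{k_0}|$. The same holds for $q$, with $N+1$ in place of $N$.
By Lemma 1, the other terms have total relative size at most
\begin{equation}
\prod_m\big(1+Cn_me^{-\delta Kn_m}\big)-1,
\end{equation}
where $C$ and $\delta$ do not depend on $K$. For large $K$ this is below $1/2$. \hfill$\square$

\subsection{Finite density of monomers}

For $x>0$, let $p(x)$ be the limit of $\log\Xi(x)$ per cell. It is the same for all growing
tori, because deleting a bond changes $\log\Xi$ by a bounded amount.

\medskip\noindent\textbf{Lemma 3.}
\emph{For liquid weights, $p(x)-f\asymp x^{8/7}$ as $x\to0$.}

\medskip
We use two classical results. The Heilmann--Lieb theorem\cite{hl} states that $\Xi$, with a
separate monomer weight at each vertex, is nonzero when all these weights have positive real
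part. For a uniform weight, its zeros are imaginary.
Kasteleyn's theory\cite{kasteleyn,kos} assigns to a bipartite graph on the torus the determinant
$\mathcal P(\xi,\eta)$ of a signed adjacency matrix, in which bonds crossing the two seams carry
factors $\xi^{\pm1}$ and $\eta^{\pm1}$. The dimer partition function is at most
$2\max|\mathcal P(\pm1,\pm1)|$. The partition function $Z_n$ of the $n\times n$ periodic cover is
at least the modulus of its own determinant, $\prod|\mathcal P(\xi',\eta')|$, where $\xi',\eta'$
run over the $n$th roots of any two phases. Averaging the logarithm over these phases gives
\begin{equation}
n^{-2}\log Z_n\ge\big\langle\log|\mathcal P|\big\rangle_{|\xi|=|\eta|=1}.
\label{eq:mahler}
\end{equation}
For one cell, $\mathcal P=a+b\xi+(c-d\xi)/\eta$, and the average is $f$ by Jensen's formula.

\emph{Upper bound.} Take $K=1$. Equation~(\ref{eq:mahler}) gives $Z\ge e^{L^2f}$.
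The map $(j,t)\to(-t,-j)$ merely exchanges $b$ and $c$, so Eq.~(\ref{eq:two-up}) also holds with
the column distance in place of $r$. Using the larger of the two distances, we find
$\sum_{u,v}Z(u,v)/Z\le CL^{7/2}$. By the Heilmann--Lieb theorem, $\Xi(x)=Z\prod_i(1+\mu_ix^2)$ with
$\mu_i\ge0$, and $\sum\mu_i$ is the sum just estimated. Repeated use of Eq.~(\ref{eq:lift}) gives
\begin{equation}
p(x)\le L^{-2}\log\Xi(x)\le f+CL^{-2}\big(1+x^2L^{7/2}\big).
\end{equation}
Choose $L\asymp x^{-4/7}$.

\emph{Lower bound.} Fix $K$ as in Eq.~(\ref{eq:two-low}) and a pair $u,v$ with $r\ge M/4$.
Let $\mathcal P_{uv}$ be the determinant for the torus without $u$ and $v$. We first show that
\begin{equation}
\big\langle\log|\mathcal P_{uv}|\big\rangle\ge LMf-\tfrac12\log L-C .
\label{eq:periodic}
\end{equation}
Let $|\xi|=e^{\beta_1}$ and $|\eta|=e^{\beta_2}$ with $|\beta_i|\le1$. Spread these moduli
uniformly by multiplying the weight of each bond with displacement $(\Delta j,\Delta t)$ by
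$e^{\beta_1\Delta j/L+\beta_2\Delta t/M}$. Only two vertices are missing, so this gauge
transformation changes the weight of a covering by a bounded factor.
We apply Eq.~(\ref{eq:two-up}) to the new weights. By Eq.~(\ref{eq:f}), $f$ is smooth in the
liquid region, so $LMf$ changes by a linear function $l(\beta)$ plus $O(1)$. For a suitable $C$,
\begin{equation}
H(\xi,\eta)=LMf-\tfrac12\log L+l(\beta)+C-\log|\mathcal P_{uv}(\xi,\eta)|
\end{equation}
is therefore nonnegative. It is superharmonic in each variable.
By Eq.~(\ref{eq:two-low}), $H=O(1)$ at one of the points $(\pm1,\pm1)$.

For a nonnegative superharmonic function on $e^{-1}<|\xi|<e$, the mean over the unit circle is
at most a constant times the value at any point $\xi_0$ of that circle.
Indeed, circular means are concave in $\log|\xi|$, so the mean at radius $e^{1/2}$ is at least
half the mean at radius one. The value at $\xi_0$ in turn dominates the integral against the
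harmonic measure of $e^{-1/2}<|\xi|<e^{1/2}$, whose density is bounded below.
Applying this in both variables gives $\langle H\rangle=O(1)$, which is Eq.~(\ref{eq:periodic}).

Now consider the $n\times n$ cover of the $L\times M$ torus, with monomer weights $\mathbf x$ on
black and $\mathbf y$ on white vertices. Monomers of the two colors are equally numerous, so
$\Xi(\mathbf x,\mathbf y)=\Xi(e^{-i\varphi}\mathbf x,e^{i\varphi}\mathbf y)$.
Taking $\varphi$ just below $\pi/2$ in the Heilmann--Lieb theorem shows that $\Xi$ is stable in
$\mathbf x$ for fixed positive $\mathbf y$, and vice versa. By (S3) and continuity, $\log\Xi$ is
separately concave in $\mathbf x\ge0$ and in $\mathbf y\ge0$.

Let $\mathbf 1_v$ be the indicator of the $n^2$ copies of $v$. The uniform weight $x$ on the white
vertices is the average of $xLM\,\mathbf 1_v$ over $v$. For each $v$, the uniform weight on the black
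vertices dominates the average of $\frac12xLM\,\mathbf 1_u$ over the $LM/2$ vertices $u$ with
$r\ge M/4$. Using concavity first in $\mathbf y$ and then in $\mathbf x$, we get
\begin{equation}
\log\Xi(x)\ge\min_{u,v:\,r\ge M/4}\ \log\Xi\big(\tfrac12xLM\,\mathbf 1_u,\ xLM\,\mathbf 1_v\big).
\end{equation}
On the right, keep only the term in which all copies of $u$ and $v$ are monomers.
Equations~(\ref{eq:mahler}) and (\ref{eq:periodic}) give
\begin{equation}
p(x)-f\ge(LM)^{-1}\log\big(\delta x^2L^{7/2}\big).
\end{equation}
Choose for $L$ the smallest power of two with $\delta x^2L^{7/2}\ge e$. \hfill$\square$

\subsection{From monomers to string defects}

A string produces a site with an additional occupied bond, rather than a monomer.
The two kinds of defect are related by
\begin{equation}
Q(z)\le(1+Cz)^{4R^2}\,\Xi(C\sqrt z),\qquad
\Xi(x)\le(1+Cx^2)^{R^2}\,Q^\circ(Cx^2).
\label{eq:compare}
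\end{equation}

For the first inequality, take a layer state with $k$ strings. Its occupied bonds form a set
$\omega$ of size $R^2+k$ that touches every site. At most $4^k$ states have the same $\omega$,
since the arrow on a contracted bond is forced at every site with only one occupied bond.
Choose a maximal matching in $\omega$, and suppose it leaves $2i$ monomers.
No bond of $\omega$ joins two of them. So $\omega$ consists of the matching, one bond at each
monomer, and $k-i\ge0$ further bonds. Assign a factor $C\sqrt z$ to each monomer and $Cz$ to each
further bond, and sum over all choices.

For the second inequality, take a matching with $2i$ monomers and add every bond of $M_0$ that
touches a monomer. Suppose that $i'$ of the added bonds touch two monomers.
Then $2(i-i')$ sites have two occupied bonds, one of them in $M_0$, and all other sites have one.
This is a state of $Q^\circ$ with $i-i'$ strings. For $[010]$, the bond in $M_0$ ends at the even
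oxygen, so the contracted bond can be directed to place the defect there.
The matching is recovered from this state and the set of the $i'$ bonds, by deleting those bonds
and the bonds of $M_0$ at doubly occupied sites. Each string and each of the $i'$ bonds costs at
most $Cx^2$, which proves the inequality.

The prefactors in Eq.~(\ref{eq:compare}) contribute $O(z)$ per cell, which is negligible
compared with $z^{4/7}$. Lemma 3 and $g^\circ\le g$ now give Eq.~(\ref{eq:liquid}).
This completes the proof of Theorem 1.

\section{Conclusion}

We have bounded the free energy of three-dimensional ice in a field from both sides by that of
single layers. The bounds determine the order of the first correction to the dimer description.
The polarization deficit is of order $w^{4/3}$ on both plateaus of ice I$_h$ and on the $[111]$
plateau of spin ice. It is of order $w^{8/3}$ when the tilt freezes every second basal layer.
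In particular, these plateaus are not attained exactly at finite field.
The saturated state is attained, and the same bounds give its boundary, Eq.~(\ref{eq:surface}),
for all fields.

The method does not determine the amplitudes in Eq.~(\ref{eq:thm1}), and Theorem 1 does not cover
tilts at which a layer is exactly at its freezing threshold. We have located the Kasteleyn
surface but have not treated the singularity on it. All results concern the minimal model with
a strict ice rule, without ionic defects, long-range dipolar forces, or proton tunneling.

\begin{thebibliography}{99}
\bibitem{bernal} J. D. Bernal and R. H. Fowler, J. Chem. Phys. \textbf{1}, 515 (1933).
\bibitem{pauling} L. Pauling, J. Am. Chem. Soc. \textbf{57}, 2680 (1935).
\bibitem{gmp} M. Gohlke, R. Moessner, and F. Pollmann, \emph{Polarization plateaus in hexagonal water ice I$_h$}, arXiv:1902.08873.
\bibitem{kasteleyn} P. W. Kasteleyn, J. Math. Phys. \textbf{4}, 287 (1963).
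\bibitem{ms} R. Moessner and S. L. Sondhi, Phys. Rev. B \textbf{68}, 064411 (2003).
\bibitem{irms} S. V. Isakov, K. S. Raman, R. Moessner, and S. L. Sondhi, Phys. Rev. B \textbf{70}, 104418 (2004), arXiv:cond-mat/0404417, Sec.~III\,B.
\bibitem{jaubert} L. D. C. Jaubert, J. T. Chalker, P. C. W. Holdsworth, and R. Moessner, Phys. Rev. Lett. \textbf{100}, 067207 (2008).
\bibitem{potts} M. Potts and O. Benton, \emph{Spin ice in a general applied magnetic field: Kasteleyn transition, magnetic torque and rotational magnetocaloric effect}, arXiv:2204.01575.
\bibitem{bbl} J. Borcea, P. Br\"and\'en, and T. M. Liggett, J. Amer. Math. Soc. \textbf{22}, 521 (2009).
\bibitem{gurvits} L. Gurvits, Electron. J. Combin. \textbf{15}, R66 (2008).
\bibitem{ao} N. Anari and S. Oveis Gharan, \emph{A generalization of permanent inequalities and applications in counting and optimization}, in Proceedings of STOC 2017.
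\bibitem{sv} D. Straszak and N. K. Vishnoi, IEEE Trans. Inf. Theory \textbf{65}, 4353 (2019).
\bibitem{cs} P. Csikv\'ari and \'A. Schweitzer, \emph{A short survey on stable polynomials, orientations and matchings}, Acta Math. Hungar. \textbf{166} (2022).
\bibitem{fs} M. E. Fisher and J. Stephenson, Phys. Rev. \textbf{132}, 1411 (1963).
\bibitem{dubedat} J. Dub\'edat, J. Amer. Math. Soc. \textbf{28}, 1063 (2015).
\bibitem{gaunt} D. S. Gaunt, Phys. Rev. \textbf{179}, 174 (1969).
\bibitem{kos} R. Kenyon, A. Okounkov, and S. Sheffield, Ann. Math. \textbf{163}, 1019 (2006).
\bibitem{wagner} D. G. Wagner, Bull. Amer. Math. Soc. \textbf{48}, 53 (2011).
\bibitem{garding} L. G\aa rding, J. Math. Mech. \textbf{8}, 957 (1959).
\bibitem{lieb} E. H. Lieb, J. Math. Phys. \textbf{8}, 2339 (1967).
\bibitem{shashi} A. Shashi, L. I. Glazman, J.-S. Caux, and A. Imambekov, Phys. Rev. B \textbf{84}, 045408 (2011).
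\bibitem{csikvari} P. Csikv\'ari, \emph{Lower matching conjecture, and a new proof of Schrijver's and Gurvits's theorems}, arXiv:1406.0766, Lemma 4.2.
\bibitem{lelarge} M. Lelarge, \emph{Counting matchings in irregular bipartite graphs and random lifts}, arXiv:1507.04739, Proposition 8.
\bibitem{hl} O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. \textbf{25}, 190 (1972).
\end{thebibliography}

\end{document}
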